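\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Contact geometry of nanoscale steady states: exact criteria for a Massieu--Planck function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact geometric description of nanoscale steady states rests on a steady state Massieu--Planck function. This function has been constructed for a single non-interacting level and has been argued to survive interactions. We determine when it exists. For an arbitrary non-interacting multi-terminal conductor, the currents derive from a potential if and only if the transmissions factorize, and we give the potential explicitly. For a wide-band quantum dot with an arbitrary many-body Hamiltonian, coupled with any strength to the reservoirs, the steady states form a Legendre submanifold if and only if the Hamiltonian is one-body. This disproves the proposed extension to the Anderson model. We then show that every interacting dot has an explicit approximate Massieu--Planck function at uniform temperature. Its error is of second order in the ratio of the dot energies to the temperature, uniformly in the bias and the coupling, and this order is optimal. The leading obstruction is obtained in closed form from a single non-negative polynomial which measures the many-body content of the Hamiltonian.
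\end{abstract}

\maketitle

\section{Introduction}

A system in equilibrium with a reservoir at inverse temperature $\beta$ and chemical potential $\mu$ is summarized by one function, $\psi=\ln Z$, whose differential is
\begin{equation}\label{eq}
d\psi=N\,d(\beta\mu)-E\,d\beta .
\end{equation}
In geometric language, the equilibrium states fill a Legendre submanifold of a contact manifold \cite{Mrugala,Bravetti}. The Maxwell relations and the Hessian metrics of thermodynamics follow from this fact.

\smallskip

A conductor joined to several reservoirs settles instead into a non-equilibrium steady state (NESS). Taniguchi \cite{Taniguchi} found that eqn (\ref{eq}) extends to the NESS of a single non-interacting level in the wide-band limit, at any bias and coupling, with the currents conjugate to suitable affinities. He argued that the extension persists for the Anderson model, while noting that a mechanism for this was missing. Ghosh, Bandyopadhyay and Bhamidipati \cite{GBB} took the extended relation as a hypothesis. They deduced that the steady states form a Legendre submanifold carrying contact Hamiltonian flows and the Schl\"ogl metric. Their construction applies to whichever systems obey the hypothesis, but these systems have not been identified.

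\smallskip

Several neighbouring questions have been studied. A reciprocity principle for a restricted set of steady state observables was conjectured in \cite{Coleman}, and potentials involving auxiliary biasing fields follow from large deviation theory \cite{Verley}. Slow transitions between steady states have been described by friction metrics \cite{Mandal,Lacerda,Sugie} and by curvatures of excess entropy and work \cite{Sagawa,Bittner}. The closest precedent for our results is the observation that interactions enable geometric pumping in weakly coupled dots \cite{Reckermann,Yuge}. That effect concerns the response of a master equation to slow driving, whereas the Massieu--Planck function concerns the steady currents themselves.

\smallskip

\textbf{Motivation and plan:} We replace the hypothesis of \cite{GBB} by necessary and sufficient conditions. Theorem \ref{free} extends the Legendre structure from one level to the largest possible class of non-interacting conductors. Theorem \ref{rigid} shows that among wide-band dots it characterizes the absence of interactions. Theorem \ref{defect} gives the structure which survives for all such dots, with an optimal error. No weak coupling or Markov approximation is made, and uniqueness of the NESS is not assumed.

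\smallskip

Section II introduces the models and the geometry. Section III contains the results and their proofs, and section IV discusses their scope.

\section{Basics of steady states \& contact geometry}

\subsection{Quantum thermodynamics of nanoscale conductors}

We set $\hbar=k_B=1$ and consider fermions exchanged with $r\ge2$ reservoirs. Reservoir $\alpha$ has parameters $\lambda_\alpha=(\beta_\alpha,x_\alpha)$ with $x_\alpha=\beta_\alpha\mu_\alpha$, so the control parameter space is $Q=((0,\infty)\times\mathbb R)^r$. We write
\[
\varphi(u)=\ln(1+e^u),\qquad u_\alpha(\epsilon)=x_\alpha-\beta_\alpha\epsilon,\qquad f_\alpha=\varphi'(u_\alpha).
\]
Given weights $v_\alpha>0$ of unit sum, define the averages $\bar\beta=\sum v_\alpha\beta_\alpha$ and $\bar x=\sum v_\alpha x_\alpha$, and the affinities $A^E_\alpha=\bar\beta-\beta_\alpha$ and $A^N_\alpha=x_\alpha-\bar x$. The particle currents $J^N_\alpha$ out of the reservoirs sum to zero, as do the energy currents $J^E_\alpha$. Hence
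\begin{equation}
\Theta\equiv\sum_\alpha\big(J^N_\alpha dA^N_\alpha+J^E_\alpha dA^E_\alpha\big)=\sum_\alpha\big(J^N_\alpha dx_\alpha-J^E_\alpha d\beta_\alpha\big).
\end{equation}
The relation underlying \cite{Taniguchi,GBB} is
\begin{equation}\label{firstlaw}
d\psi=X\,d\bar x+X'\,d\bar\beta+\kappa\,\Theta ,
\end{equation}
where $\kappa>0$ is a constant, $X=N$ is the occupancy and $-X'$ is the energy. We call a $C^1$ function $\psi$ a \emph{current potential} if eqn (\ref{firstlaw}) holds for some functions $X,X'$. We call it a \emph{Massieu function} if moreover $X=N$. Nothing is required of $X'$, since the energy needs a subtraction in the wide-band limit. Two classes of systems will be considered.

\smallskip

\emph{Non-interacting conductors.} These obey the Landauer--B\"uttiker formulae \cite{Buttiker},
\begin{equation}\label{LB}
(J^N_\alpha,J^E_\alpha)=\int d\epsilon\,(1,\epsilon)\sum_\gamma T_{\alpha\gamma}(f_\alpha-f_\gamma),\qquad N=\int d\epsilon\sum_\alpha\nu_\alpha f_\alpha .
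\end{equation}
The transmissions $T_{\alpha\gamma}(\epsilon)$ absorb a factor $1/2\pi$. They are bounded and obey the unitarity sum rule $\sum_\gamma T_{\alpha\gamma}=\sum_\gamma T_{\gamma\alpha}$. The partial densities of states $\nu_\alpha(\epsilon)$ are bounded and integrable. Neither time reversal symmetry nor a wide band is assumed.

\smallskip

\emph{Wide-band dots.} The dot has $\ell$ modes $c_1,\dots,c_\ell$ and any Hamiltonian $H$ commuting with $\hat N=\sum c_i^\dagger c_i$. Each mode couples to its own channel in reservoir $\alpha$ with a constant width $\Gamma_\alpha>0$. We put $\Gamma=\sum\Gamma_\alpha$ and $w_\alpha=\Gamma_\alpha/\Gamma$. The model of \cite{Taniguchi,GBB} has $\ell=1$, and the Anderson model has $\ell=2$.

Only the combinations $b_i=\sum_\alpha\sqrt{w_\alpha}\,b_{\alpha i}$ of incoming fields reach the dot. They obey $\{b_i(s),b_j^\dagger(s')\}=\delta_{ij}\delta(s-s')$ and are in the quasi-free state $\omega_{\bar f}$ with energy distribution $\bar f=\sum w_\alpha f_\alpha$. For $H=0$, the dot operators have the input--output form \cite{Gardiner}
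\begin{equation}\label{c0}
c_i^0(t)=\sqrt\Gamma\int_{-\infty}^t e^{-\Gamma(t-s)/2}\,b_i(s)\,ds,\qquad \{c_i^0(t),c_j^0(s)^\dagger\}=\delta_{ij}e^{-\Gamma|t-s|/2},
\end{equation}
with $c_i=c_i^0(0)$. The corresponding line shape is $L(\epsilon)=(\Gamma/2\pi)/(\epsilon^2+\Gamma^2/4)$. A superscript $0$ always denotes this free evolution. The full evolution is $X(t)=U(t)^\dagger X^0(t)U(t)$, where $i\dot U=H^0(t)U$ and $U(0)=1$.

Following Ruelle \cite{Ruelle}, a NESS $\omega$ is a weak-$*$ limit point of the states $X\mapsto T^{-1}\int_0^T\omega_{\bar f}(X(t))\,dt$ as $T\to\infty$. Such states exist and are stationary. We choose one at each point of $Q$, and nothing below depends on the choice. Its spectral function $\rho$, a positive measure of mass $\ell$, is defined by
\begin{equation}
G(t)\equiv\sum_i\omega(\{c_i(t),c_i^\dagger\})=\int d\epsilon\,\rho(\epsilon)e^{-i\epsilon t}.
\end{equation}
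As in \cite{Taniguchi}, the observables are given by the exact Meir--Wingreen formulae \cite{MW},
\begin{equation}\label{MWf}
(J^N_\alpha,J^E_\alpha)=\Gamma_\alpha\int d\epsilon\,(1,\epsilon)\,\rho\,(f_\alpha-\bar f),\qquad N=\int d\epsilon\,\rho\,\bar f .
\end{equation}
With interactions, $\rho$ may depend on the control parameters. On an \emph{isothermal slice}, where all $\beta_\alpha$ equal a fixed $\beta$, the choice $v=w$, $\kappa=1/\Gamma$ turns the right side of eqn (\ref{firstlaw}) into
\begin{equation}\label{theta}
\theta\equiv N\,d\bar x+\Theta/\Gamma=\sum_\alpha w_\alpha F_\alpha\,dx_\alpha,\qquad F_\alpha=\int d\epsilon\,\rho f_\alpha .
\end{equation}

\subsection{Elements of contact geometry}

The thermodynamic phase space has coordinates $(s,\lambda^i,X_i)$ and contact form $\eta=ds-X_i\,d\lambda^i$. Given the responses $X_i(\lambda)$, the graph of $(\psi,X_i)$ over $Q$ is a Legendre submanifold precisely when $d\psi=X_i\,d\lambda^i$. In general, a loop in $Q$ lifts to a curve tangent to $\ker\eta$ along which $s$ changes by the holonomy $\oint X_i\,d\lambda^i$. A single loop with non-zero holonomy therefore rules out a Legendre lift.

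We call a level set of $(\bar\beta,\bar x)$ a \emph{leaf}. A current potential makes $\Theta$ exact on every leaf. Closedness of $\Theta$ on the leaves is the nonlinear Onsager reciprocity of \cite{Taniguchi}.

\section{Geometry of quantum NESS: Results}

\subsection{Non-interacting conductors}

\begin{theorem}\label{free}
Let $\cU\subset Q$ be non-empty and open. A conductor obeying eqn (\ref{LB}) has a current potential on $\cU$ if and only if there is a function $\cT$ with
\begin{equation}\label{factor}
T_{\alpha\gamma}(\epsilon)=v_\alpha v_\gamma\,\cT(\epsilon)\quad\text{for all }\alpha\ne\gamma\text{ and almost all }\epsilon .
\end{equation}
It has a Massieu function on $\cU$ if and only if, in addition, $\nu_\alpha=\kappa v_\alpha\cT$ for all $\alpha$. In either case the function exists on all of $Q$.
\end{theorem}

To prove sufficiency, put $\bar u=\sum v_\alpha u_\alpha$. Differentiation shows that
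\begin{equation}\label{psifree}
\kappa\int d\epsilon\,\cT\sum_\alpha v_\alpha\big[\varphi(u_\alpha)-\varphi(\bar u)\big]
\qquad\text{and}\qquad
\kappa\int d\epsilon\,\cT\sum_\alpha v_\alpha\big[\varphi(u_\alpha)-\beta_\alpha\max(-\epsilon,0)\big]
\end{equation}
are, respectively, a current potential and a Massieu function. The first integrand decays exponentially. In the second, the bracket is bounded and $\cT$ is integrable.

For necessity we use the following fact. If $m$ is bounded and $I[m](\beta,x)=\int m(\epsilon)\varphi''(x-\beta\epsilon)\,d\epsilon$ is constant on an open set, then $m=0$ almost everywhere. Indeed, by analyticity $I[m]$ equals a constant $k$ everywhere. At fixed $\beta$, the convolution of $m-\beta k$ with $\varphi''(\beta\,\cdot)$ then vanishes. The Fourier transform of $\varphi''$ has no zeros, so $m=\beta k$ by Wiener's Tauberian theorem. Since this holds for every $\beta$, we get $k=0$.

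For $r=2$, eqn (\ref{factor}) is just the sum rule. For $r\ge3$, take any three reservoirs, labelled $1,2,3$, and put $t_{\alpha\gamma}=T_{\alpha\gamma}/v_\alpha v_\gamma$. For $\alpha\neq\gamma$ we have $\partial J^N_\alpha/\partial x_\gamma=-v_\alpha v_\gamma I[t_{\alpha\gamma}](\lambda_\gamma)$. The vectors $v_1^{-1}\partial_{x_1}-v_j^{-1}\partial_{x_j}$, $j=2,3$, are tangent to the leaves. Evaluating $d\Theta=0$ on them gives
\[
I[t_{31}-t_{21}](\lambda_1)+I[t_{12}-t_{32}](\lambda_2)+I[t_{23}-t_{13}](\lambda_3)=0 .
\]
The three terms depend on separate variables, so each is locally constant. Thus $t_{\alpha\gamma}=m_\gamma$ does not depend on $\alpha\ne\gamma$. The sum rule now reads $m_\alpha=\sum_\gamma v_\gamma m_\gamma$, which proves eqn (\ref{factor}).

A Massieu function also satisfies $\partial\psi/\partial x_\gamma=v_\gamma N+\kappa J^N_\gamma$. For $\alpha\ne\gamma$ this gives
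\[
\partial_{x_\alpha}\partial_{x_\gamma}\psi=v_\gamma I[\nu_\alpha-\kappa v_\alpha\cT](\lambda_\alpha).
\]
By symmetry, this depends only on $\lambda_\gamma$ as well. It is therefore locally constant, and $\nu_\alpha=\kappa v_\alpha\cT$. \eop

\subsection{Interacting dots}

\begin{theorem}\label{rigid}
For a wide-band dot with any $\ell$, any $r\ge2$ and any widths $\Gamma_\alpha>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ is a one-body operator plus a constant.
\item[(ii)] A Massieu function exists on $Q$, with $v=w$ and $\kappa=1/\Gamma$.
\item[(iii)] A current potential exists on $Q$ for some weights $v$ and some $\kappa$.
\item[(iv)] On some fixed non-empty open set of $(x_1,\dots,x_r)$, the form $\theta$ is exact in isothermal slices with arbitrarily small $\beta$.
\end{enumerate}
\end{theorem}

Condition (iii) shows that the Legendre structure cannot be rescued by changing the weights, or by redefining the occupancy and the energy.

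\smallskip

To quantify the failure, let $\langle\cdot\rangle_p$ be the product state in which each mode is occupied with probability $p$, and put $q=1-p$. Expand $H$ in monomials which are Wick ordered with respect to this state,
\begin{equation}\label{wick}
H=\sum_{|I|=|J|}h_{IJ}(p):\!c_I^\dagger c_J\!:_p,\qquad h_k(p)=\sum_{|I|=|J|=k}|h_{IJ}(p)|^2 .
\end{equation}
Here $I,J$ are sets of modes and $c_J$ is the product of the $c_j$, $j\in J$, in increasing order. The $h_{IJ}$ are polynomials in $p$. Define
\begin{equation}\label{W}
W(p)=\sum_{k\ge2}(k-1)(pq)^k\,h_k(p).
\end{equation}
This polynomial is divisible by $(pq)^2$. It vanishes identically if $H$ is one-body. Otherwise it is positive on $(0,1)$, because the coefficients of highest degree in eqn (\ref{wick}) do not depend on $p$. Hence
\begin{equation}\label{crit}
W'\equiv0\quad\Longleftrightarrow\quad H\text{ is one-body, up to a constant}.
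\end{equation}
From now on we use the notation
\begin{equation}\label{notation}
p_\alpha=\varphi'(x_\alpha),\quad q_\alpha=1-p_\alpha,\quad p=\sum_\alpha w_\alpha p_\alpha,\quad a=\beta\|H\|,\quad \delta=\min\{1,\sqrt{\beta\Gamma}+a\},
\end{equation}
where $\beta=\max_\alpha\beta_\alpha$.

\begin{theorem}\label{defect}
On every isothermal slice of a wide-band dot there is an explicit function $\psi_*$, given in eqn (\ref{psistar}), such that
\begin{equation}\label{main}
\theta=d\psi_*+\frac{\beta^2}{2}\,\sigma^2\,\frac{W'(p)}{pq}\,dp+\sum_\alpha w_\alpha R_\alpha\,dx_\alpha,\qquad |R_\alpha|\le c_\ell\,a^2\delta .
\end{equation}
Here $\sigma^2=\sum w_\alpha(p_\alpha-p)^2$, and the constant $c_\ell$ depends only on the number of modes.
\end{theorem}

In particular, $\psi_*$ generates $N$ and $J^N_\alpha/\Gamma$ with an error $O(a^2)$, uniformly in the bias and the coupling. The exterior derivative of the middle term is
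\begin{equation}\label{Omega}
\Omega=\beta^2\,\frac{W'(p)}{pq}\sum_{\alpha<\gamma}w_\alpha w_\gamma\,(p_\alpha-p_\gamma)\,dp_\alpha\wedge dp_\gamma .
\end{equation}
By eqn (\ref{crit}), $\Omega$ vanishes on no open set if $H$ is interacting. No function can then reproduce $\theta$ on an open set with error $o(\beta^2)$, so the order of the approximation is optimal.

For the Anderson model, $H=\epsilon_d\hat N+U\hat n_\uparrow\hat n_\downarrow$, we have $W=U^2p^2q^2$. With two reservoirs, the holonomy around a fixed region $\mathcal R$ of the $(p_L,p_R)$ plane is
\begin{equation}
\oint\theta=2\beta^2U^2w_Lw_R\iint_{\mathcal R}(p_L-p_R)(1-2p)\,dp_L\,dp_R+O(\beta^{5/2}).
\end{equation}
Thus the steady state Maxwell relations proposed in \cite{Taniguchi} for this model fail for every $U\ne0$ and every $\Gamma$.

For weak interactions, the failure occurs in every region of $Q$, including low temperatures.

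\begin{corollary}\label{weak}
Fix an interacting $H$, the widths $\Gamma_\alpha$, the weights $v$ and a non-empty open set $\cU\subset Q$. For all sufficiently small $\zeta\ne0$, the dot with Hamiltonian $\zeta H$ has no current potential on $\cU$.
\end{corollary}

The next three subsections prove these statements. Unless stated otherwise, the constants in $O(\cdot)$ depend only on $\ell$.

\subsection{The infinite temperature problem}

A wide-band dot obeys a Lindblad equation when $\bar f$ is constant. The idea of expanding around this limit is due to Saptsov and Wegewijs \cite{SW}. We first collect the algebra of this limit, treating $p\in(0,1)$ as a free parameter.

Let $\cA$ be the real space of Hermitian dot operators commuting with $\hat N$. It carries the inner product $(X,Y)_p=\langle XY\rangle_p$. Define
\[
\Delta X=\sum_i\{[c_i,X],c_i^\dagger\},\qquad \cE_p(X,Y)=\sum_i\big\langle\{[c_i,X],[Y,c_i^\dagger]\}\big\rangle_p .
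\]
The operator $\Delta$ performs one contraction, so $:\!c_I^\dagger c_J\!:_p\,=e^{-p\Delta}c_I^\dagger c_J$. Let $\cN_p$ multiply this monomial by $k=|I|=|J|$. Since $\Delta$ lowers $k$ by one, $\cN_p=\cN_0-p\Delta$. Using $\cN_0X=\frac12\sum_i(c_i^\dagger[c_i,X]+[X,c_i^\dagger]c_i)$, we find
\[
-\cN_pX=\sum_i q\big(c_i^\dagger Xc_i-\tfrac12\{c_i^\dagger c_i,X\}\big)+\sum_ip\big(c_iXc_i^\dagger-\tfrac12\{c_ic_i^\dagger,X\}\big).
\]
Thus, with $\cL_p=\Gamma\cN_p-i[H,\cdot\,]$, the operator $-\cL_p$ is a Lindblad generator. It preserves $\cA$ and the state $\langle\cdot\rangle_p$. Finally, put
\[
e(p)=\langle H\rangle_p,\qquad \cE(p)=\cE_p(H,H),\qquad C(p)=\frac{{\rm Cov}_p(\Delta H,H)}{pq}.
\]

\begin{prop}\label{algebra}
(a) For $X,Y\in\cA$ one has $pq\,\cE_p(X,Y)=(X,\cN_pY)_p$. Moreover,
\begin{equation}\label{key}
e'(p)=\langle\Delta H\rangle_p,\qquad \cE'(p)-2C(p)=\frac{W'(p)}{pq}.
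\end{equation}
(b) If $X\in\cA$ and $\langle X\rangle_p=0$, then $X=\cL_pB$ for some $B\in\cA$ with $\|B\|=O(\|X\|/\Gamma)$, uniformly in $p$ and $H$.
\end{prop}

By Wick's theorem, the monomials $:\!c_I^\dagger c_J\!:_p$ are orthogonal, with squared norm $q^{|I|}p^{|J|}$. The commutator with $c_i$ removes $c_i^\dagger$ from such a monomial. For $|I|=|J|=k$, the monomial therefore contributes $k(p^{k-1}q^k+p^kq^{k-1})=k(pq)^{k-1}$ to $\cE_p$, and there are no cross terms. This proves the first identity. It also shows that $\cE_p(X,Y)$ and ${\rm Cov}_p(X,Y)/pq$ are polynomials in $p$ with coefficients $O(\|X\|\|Y\|)$.

Differentiating eqn (\ref{wick}) in $p$ shows that $\Delta H$ has Wick coefficients $h_{IJ}'(p)$. Hence $e'=\langle\Delta H\rangle_p$, and
\[
\cE=\sum_{k\ge1}k(pq)^{k-1}h_k,\qquad 2C=\sum_{k\ge1}(pq)^{k-1}h_k' .
\]
It follows that
\[
\cE'-2C=\sum_{k\ge2}(k-1)\big[(pq)^{k-1}h_k'+k(pq)^{k-2}(pq)'h_k\big]=W'/pq .
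\]

For (b), take $B=\int_0^\infty e^{-t\cL_p}X\,dt$. If $p,q\ge1/4\ell$, the norm defined by $(\cdot,\cdot)_p$ is uniformly equivalent to the operator norm. In this inner product $i[H,\cdot\,]$ is antisymmetric, and $\cN_p\ge1$ on operators of zero mean. So the integrand decays as $e^{-\Gamma t}$.

If $p<1/4\ell$, use $e^{-t\cL_p}\hat N=\ell p+e^{-\Gamma t}(\hat N-\ell p)$. After a time $\Gamma^{-1}\ln4\ell$, every state has vacuum probability at least $1/2$. The vacuum is an eigenvector of each element of $\cA$. So the spread of the spectrum of $e^{-t\cL_p}X$ is at least halved in each such interval. This spread bounds the norm because the mean is zero. The case $q<1/4\ell$ is the same with the filled state. \eop

\smallskip

Note that $W=(H,\cN_pH)_p-{\rm Var}_p(H)$. It is the deficit in the fermionic Poincar\'e inequality, which for diagonal $H$ is the Efron--Stein inequality \cite{ES}.

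\subsection{Exact relations in the steady state}

Put $n_\alpha=\int Lf_\alpha\,d\epsilon$ and $n=\sum w_\alpha n_\alpha$. For $B\in\cA$ define
\[
D_B(t)=\sum_i\omega\big(\{[c_i,B](t),[H,c_i^\dagger]\}\big),\qquad D=D_H,\qquad M=\omega(\Delta H).
\]

\begin{prop}\label{exact}
In every NESS, for $t\ge0$ and $B\in\cA$,
\begin{align}
G(t)&=e^{-\Gamma t/2}(\ell-iMt)-\int_0^t(t-s)e^{-\Gamma(t-s)/2}D(s)\,ds,\label{Gexact}\\
\omega(\cL_nB)&=2\Gamma\,{\rm Re}\int_0^\infty K(s)D_B(s)\,ds,\label{balance}
\end{align}
where
\begin{equation}\label{K}
K(s)=-i\sum_\alpha\frac{w_\alpha}{\beta_\alpha}\sum_{j\ge0}\frac{e^{iz_{\alpha j}s}}{z_{\alpha j}+i\Gamma/2},\qquad z_{\alpha j}=\frac{x_\alpha+i\pi(2j+1)}{\beta_\alpha}.
\end{equation}
\end{prop}

Both relations come from one operator identity. For $g\in L^2(\mathbb R)$, let $b_i^\dagger(g)=\int g(s)b_i^\dagger(s)\,ds$. The anticommutator $\Lambda(s)=\{b_i^\dagger(g),c_i^0(s)\}$ is a number, so $[b_i^\dagger(g),H^0(s)]=-\Lambda(s)[H,c_i^\dagger]^0(s)$. Duhamel's formula gives
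\[
[b_i^\dagger(g),U(t)]=iU(t)\int_0^t\Lambda(s)[H,c_i^\dagger](s)\,ds .
\]
Hence, for any odd dot operator $X$ and any real $t$,
\begin{equation}\label{duhamel}
\{b_i^\dagger(g),X(t)\}=\Lambda(t)\{c_i^\dagger,X\}(t)-i\int_0^t\Lambda(s)\big\{X(t),[H,c_i^\dagger](s)\big\}\,ds .
\end{equation}

Take $b_i^\dagger(g)=c_i^\dagger$, so that $\Lambda(s)=e^{-\Gamma|s|/2}$. Apply eqn (\ref{duhamel}) to $X=c_i$ at time $t$. Then apply it to $X=[c_i,H]$ at time $-t$ and take the complex conjugate. By stationarity,
\begin{align*}
G(t)&=\ell e^{-\Gamma t/2}-i\int_0^te^{-\Gamma s/2}D_{\hat N}(t-s)\,ds,\\
D_{\hat N}(t)&=Me^{-\Gamma t/2}-i\int_0^te^{-\Gamma s/2}D(t-s)\,ds .
\end{align*}
Substituting the second equation into the first gives eqn (\ref{Gexact}).

\smallskip

For eqn (\ref{balance}), first replace $\bar f$ by $f=n+\tilde f$, where $\tilde f=(\bar f-n)1_{|\epsilon|<\epsilon_c}$. Wick's theorem gives the rule
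\begin{equation}\label{ibp}
\omega_f\big(b_i^\dagger(g)Y\big)=\omega_f\big(\{b_i^\dagger(fg),Y\}\big)\qquad\text{for odd }Y,
\end{equation}
where $f$ acts on $g$ by multiplication in energy.

For a small step $\tau>0$, eqn (\ref{c0}) gives $c_i^0(\tau)=e^{-\Gamma\tau/2}c_i+\xi_i$. The field $\xi_i$ involves only times in $(0,\tau)$, and $\|\xi_i\|^2=1-e^{-\Gamma\tau}$. Inserting this in the normal ordered form of $B$, we obtain in norm
\[
B(\tau)=B+\tau\big(i[H,B]-\Gamma\cN_0B\big)+\sum_i\big(\xi_i^\dagger[c_i,B]+{\rm h.c.}\big)+\sum_{ij}\xi_i^\dagger\{[c_i,B],c_j^\dagger\}\xi_j+B_2+o(\tau).
\]
Here $B_2$ collects the terms containing $\xi^\dagger\xi^\dagger$ or $\xi\xi$.

Now evolve this identity by a time $t\ge0$. The evolution merely translates $\xi_i^\dagger$ to $b_i^\dagger(g)$, with $g$ supported in $(t,t+\tau)$. This field anticommutes with the odd dot operators at time $t$. Since $\tilde f$ is bounded with compact support,
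\[
\tilde fg=\tau\sqrt\Gamma\,k_t+o(\tau)\ \text{ in }L^2,\qquad k_t(s)=\int\frac{d\epsilon}{2\pi}\tilde f(\epsilon)e^{i\epsilon(t-s)} .
\]
We apply eqn (\ref{ibp}) to each term containing $\xi$:
\begin{itemize}
\item The term $B_2$ contributes $O(\tau^{3/2})$.
\item The $\xi^\dagger\xi$ term contributes $\tau\Gamma n\,\omega_f((\Delta B)(t))+O(\tau^{3/2})$.
\item The linear terms contribute $2\tau\,{\rm Re}\sum_i\omega_f(\{b_i^\dagger(\sqrt\Gamma k_t),[c_i,B](t)\})+o(\tau)$.
\end{itemize}
The last anticommutator is given by eqn (\ref{duhamel}), with $\Lambda(s)=i\Gamma\tilde K(t-s)$ and
\[
\tilde K(s)=\int\frac{d\epsilon}{2\pi}\,\frac{\tilde f(\epsilon)e^{i\epsilon s}}{\epsilon+i\Gamma/2}.
\]
Using $2\,{\rm Re}\,i\tilde K(0)=\int L\tilde f\,d\epsilon$, we arrive at
\begin{align*}
\frac{d}{dt}\omega_f(B(t))={}&-\omega_f((\cL_nB)(t))+\Gamma\,\omega_f((\Delta B)(t))\int L\tilde f\,d\epsilon\\
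&+2\Gamma\,{\rm Re}\int_0^t\tilde K(s)\sum_i\omega_f\big(\{[c_i,B](t),[H,c_i^\dagger](t-s)\}\big)\,ds .
\end{align*}

Integrate over $0\le t\le T$ and let $\epsilon_c\to\infty$. Then $\omega_f\to\omega_{\bar f}$ in the weak-$*$ sense, and $\int L\tilde f\,d\epsilon\to0$ by the definition of $n$. The kernel $\tilde K$ converges in $L^2$. For $s>0$, closing the contour in the upper half plane identifies its limit with $K$, which is integrable on $(0,\infty)$. Dividing by $T$ and passing to the limit which defines $\omega$ gives eqn (\ref{balance}). \eop

\smallskip

These exact relations yield an expansion with controlled errors.

\begin{prop}\label{expansion}
Let $Y=\sum w_\alpha\beta_\alpha p_\alpha q_\alpha$, with $p$, $a$ and $\delta$ as in eqn (\ref{notation}). Then
\begin{equation}\label{moments}
M=e'(n)-YC(p)+O(a\delta\|H\|),\qquad D(0)=\cE(p)+O(\delta\|H\|^2).
\end{equation}
If $\chi(\epsilon)$ is bounded and $\chi'$ is a Schwartz function with Fourier transform $\widehat{\chi'}$, then
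\begin{equation}\label{integral}
\int\rho\chi\,d\epsilon=\int L\big[\ell\chi+M\chi'+\tfrac12D(0)\chi''\big]d\epsilon+O\Big(\|H\|^2\int|t\,\widehat{\chi'}(t)|\,\delta_t\,dt\Big),
\end{equation}
where $\delta_t=\min\{1,\sqrt{\Gamma|t|}+\|H\||t|\}$.
\end{prop}

By eqn (\ref{c0}), $\|c_i^0(t)-c_i\|^2\le\Gamma|t|$. Hence $D_B(t)=D_B(0)+O(\|B\|\|H\|\delta_t)$.

Since $|z_{\alpha j}+i\Gamma/2|\ge\pi(2j+1)/\beta_\alpha$, eqn (\ref{K}) gives $\int_0^\infty s^m|K(s)|\,ds=O(\beta^{1+m})$ for $m=0,\frac12,1$. The partial fraction series $\varphi''(x)=-\sum_{j\in\mathbb Z}(x+i\pi(2j+1))^{-2}$ gives
\[
2\,{\rm Re}\int_0^\infty K\,ds=2\,{\rm Re}\sum_{\alpha,j}\frac{w_\alpha}{\beta_\alpha z_{\alpha j}(z_{\alpha j}+i\Gamma/2)}=-Y+O(\beta\delta).
\]

Let $X\in\cA$ have $\langle X\rangle_n=0$, and write $X=\cL_nB$ as in proposition \ref{algebra}. Eqn (\ref{balance}) first gives $\omega(X)=O(a\|X\|)$. By linearity, $\omega$ and $\langle\cdot\rangle_n$ agree to this accuracy on all number conserving dot operators. In particular,
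\[
D_B(0)=\cE_n(B,H)+O(a\|B\|\|H\|),
\]
and $\cE_n(B,H)$ is real. Using eqn (\ref{balance}) again, we get
\[
\omega(X)=-\Gamma Y\cE_n(B,H)+O(a\delta\|X\|).
\]
When $\delta=1$, this already follows from the first estimate. Since $\langle[H,B]H\rangle_n=0$, proposition \ref{algebra} gives
\[
\Gamma\cE_n(B,H)=\frac{{\rm Cov}_n(X,H)}{n(1-n)} .
\]

As a function of $x_\alpha$, $n_\alpha$ is the Poisson integral of $p_\alpha$ at height $\beta_\alpha\Gamma/2$. So $n_\alpha$ and its first two $x_\alpha$ derivatives differ from those of $p_\alpha$ by $O(\min\{1,\beta\Gamma\})$. Taking $X=\Delta H-e'(n)$ proves the formula for $M$. The estimate of $D_B(0)$ with $B=H$ proves the formula for $D(0)$.

Finally, $\rho-\ell L+ML'-\frac12D(0)L''$ is a finite signed measure of zero total mass. By eqn (\ref{Gexact}), its Fourier transform for $t\ge0$ is
\[
-\int_0^t(t-s)\big[e^{-\Gamma(t-s)/2}D(s)-e^{-\Gamma t/2}D(0)\big]ds=O(\|H\|^2t^2\delta_t).
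\]
For $t<0$ it is given by complex conjugation. Away from $t=0$, the transform of $\chi$ has modulus $|\widehat{\chi'}(t)/t|$. Parseval's formula now gives eqn (\ref{integral}). \eop

\subsection{Holonomy and rigidity}

We first prove theorem \ref{defect}. Apply eqn (\ref{integral}) to $\chi=f_\alpha$. Here $|\widehat{\chi'}(t)|=(\pi t/\beta)/\sinh(\pi t/\beta)$ does not depend on $x_\alpha$. With primes on $n_\alpha$ denoting $x_\alpha$ derivatives,
\[
F_\alpha=\ell n_\alpha-\beta Mn_\alpha'+\tfrac12\beta^2D(0)n_\alpha''+O(a^2\delta).
\]
Put $y=\sum w_\alpha p_\alpha q_\alpha=pq-\sigma^2$, so that $Y=\beta y$. Define
\[
\psi_1=\ell\sum_\alpha w_\alpha\int d\epsilon\,L\,[\varphi(u_\alpha)-\beta\max(-\epsilon,0)]-\beta e(n).
\]
Inserting eqn (\ref{moments}) in eqn (\ref{theta}) gives, up to an error of the stated form,
\[
\theta=d\psi_1+\beta^2\big[yC(p)\,dp+\tfrac12\cE(p)\,dy\big].
\]
By eqn (\ref{key}), the bracket equals
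\[
\tfrac12d(y\cE)-\frac{y}{2}\frac{W'}{pq}\,dp=\tfrac12d(y\cE-W)+\frac{\sigma^2}{2}\frac{W'}{pq}\,dp .
\]
This is eqn (\ref{main}), with
\begin{equation}\label{psistar}
\psi_*=\psi_1+\tfrac12\beta^2\big[y\,\cE(p)-W(p)\big].
\end{equation}
\eop

\smallskip

We turn to theorem \ref{rigid}. If $H$ is one-body with levels $\epsilon_k$, then $\rho=\sum_kL(\epsilon-\epsilon_k)$ does not depend on the control parameters. Theorem \ref{free} applies with $\cT=\Gamma\rho$ and $\nu_\alpha=w_\alpha\rho$. So (i) implies (ii), and (ii) clearly implies (iii) and (iv).

If (iv) holds, integrate eqn (\ref{main}) around a fixed small loop, divide by $\beta^2$ and let $\beta\to0$. This shows that $\Omega$ vanishes on an open set. Then (i) follows from eqns (\ref{Omega}) and (\ref{crit}).

It remains to show that (iii) implies (i). Restricting to $\lambda_2=\dots=\lambda_r$ reduces the problem to two reservoirs $L,R$. The leaves are then spanned by
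\[
\partial_1=v_R\partial_{x_L}-v_L\partial_{x_R},\qquad \partial_2=v_R\partial_{\beta_L}-v_L\partial_{\beta_R}.
\]
On a leaf, eqn (\ref{MWf}) gives
\[
\Theta=\Gamma\frac{w_Lw_R}{v_Lv_R}\,\vartheta,\qquad \vartheta=\int d\epsilon\,\rho\;d\Big[\sum_\alpha v_\alpha\varphi(u_\alpha)\Big].
\]
Write $\beta_\alpha=\tau\hat\beta_\alpha$ and let $\tau\to0$, with $(\hat\beta_\alpha,x_\alpha)$ in a compact set. In these coordinates, each component of $\vartheta$ along the leaf is $\int\rho(\epsilon)\chi(\tau\epsilon)\,d\epsilon$ for a Schwartz function $\chi$. Proposition \ref{expansion} gives
\begin{equation}\label{vartheta}
\vartheta=(\text{exact})-e'(n)\,d\Big[\sum_\alpha v_\alpha\beta_\alpha n_\alpha\Big]+C(p)Y\,dZ_1+\tfrac12\cE(p)\,dZ_2+O(\tau^{5/2}),
\end{equation}
where $Z_1=\sum v_\alpha\beta_\alpha p_\alpha$ and $Z_2=\sum v_\alpha\beta_\alpha^2p_\alpha q_\alpha$. The constant in the error now depends also on $H$, $\Gamma$ and the compact set. By (iii), the integral of $\vartheta$ around every loop in a leaf vanishes.

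At order $\tau$, the form $e'(p)\,dZ_1$ must be closed on the leaves. Evaluating its exterior derivative on $(\partial_1,\partial_2)$ gives
\[
e''(p)\,P\,(p_L-p_R)=0,\qquad P\equiv\partial_1p=w_Lv_Rp_Lq_L-w_Rv_Lp_Rq_R .
\]
Since $P$ is a non-zero polynomial, $e''\equiv0$. The second term in eqn (\ref{vartheta}) is therefore exact for every $\tau$.

At order $\tau^2$, the next two terms must together be closed. We have
\[
\partial_2p=0,\qquad \partial_2Y=P,\qquad \partial_2Z_1=v_Lv_R(p_L-p_R),\qquad \partial_2Z_2=2\,\partial_1Z_1=2v_Lv_R(\beta_Lp_Lq_L-\beta_Rp_Rq_R).
\]
Closedness thus reads
\begin{equation}\label{second}
(C'PY+C\,\partial_1Y)(p_L-p_R)+(\cE'-C)\,P\,(\beta_Lp_Lq_L-\beta_Rp_Rq_R)=0 ,
\end{equation}
for all $p_L,p_R\in(0,1)$ and all $\beta_L,\beta_R>0$.

Choose the temperatures so that $\beta_Lp_Lq_L=\beta_Rp_Rq_R$. Eqn (\ref{second}) then gives the polynomial identity
\[
C'(p)P+C(p)\big[w_Lv_R(1-2p_L)-w_Rv_L(1-2p_R)\big]=0 .
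\]
Apply $w_R\partial_{p_L}-w_L\partial_{p_R}$, which leaves $p$ fixed, and set $p_L=p_R=p$. The result is $(1-2p)C'-2C=0$, so $(1-2p)C$ is constant. As $C$ is a polynomial, $C\equiv0$. Eqn (\ref{second}) now gives $\cE'\equiv0$. Hence $W'\equiv0$ by eqn (\ref{key}), and (i) follows. \eop

\smallskip

Lastly we prove corollary \ref{weak}. Let $X$ be a polynomial in the $c_i^0(s)$ and their adjoints, with $s\ge0$. By eqn (\ref{c0}), $[H,X^0(t)]$ is a polynomial of the same kind with coefficients $O(e^{-\Gamma t/2})$. Averaging Duhamel's formula over time gives
\[
\omega(X)=\omega_{\bar f}(X)+i\zeta\int_0^\infty\omega([H,X^0(t)])\,dt .
\]
Apply this twice to $M$. Apply it once to $D(s)$, after replacing the evolution in $D(s)$ by the free one at a cost $O(|\zeta|^3s)$. Insert the results in eqn (\ref{Gexact}). The components of $\Theta$ are integrals of $G(t)$ against Schwartz functions, so
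\[
\Theta=\Theta_0+\zeta\Theta_1+\zeta^2\Theta_2+O(\zeta^3)
\]
locally uniformly on $Q$.

By Wick's theorem, the $\Theta_k$ are absolutely convergent time integrals. They depend on the control parameters only through these Schwartz functions and the pair correlations $\int L\bar fe^{i\epsilon t}d\epsilon$. Both extend holomorphically to a complex neighbourhood of each point of $Q$, with uniform bounds. So the $\Theta_k$ are real analytic on $Q$.

Suppose that current potentials exist on $\cU$ along a sequence of non-zero $\zeta\to0$. Taking loop integrals shows that each $\Theta_k$ is closed on the leaves in $\cU$. By analyticity, it is closed on all leaves. For the Hamiltonian $\zeta H$, the error in eqn (\ref{vartheta}) is $O(\zeta^2\tau^{5/2})$. Its $e'$ term is linear in $\zeta$, and its $C$ and $\cE$ terms are quadratic. The preceding argument therefore applies to $\Theta_1$ and $\Theta_2$ in turn. It gives $W'\equiv0$, which is a contradiction. \eop

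\subsection{Thermodynamic length}

A metric survives even when the Massieu function does not. Freeze the spectral function at a point $\lambda'$, in the spirit of the local potential of Glansdorff and Prigogine \cite{GP}, and put
\[
\Psi(\lambda,\lambda')=\int d\epsilon\,\rho_{\lambda'}\sum_\alpha w_\alpha\big[\varphi(u_\alpha)-\beta_\alpha\max(-\epsilon,0)\big].
\]
By eqn (\ref{MWf}), the differential of $\Psi$ in $\lambda$, taken at $\lambda=\lambda'$, is the right side of eqn (\ref{firstlaw}) with $X=N$, $v=w$ and $\kappa=1/\Gamma$. This is the precise content of the differential formula written for the Anderson model in \cite{Taniguchi}. Each steady state lies on the Legendre submanifold generated by its own function $\Psi(\cdot,\lambda')$. Theorem \ref{rigid} says that a single submanifold contains all of them only for a one-body Hamiltonian.

The Hessian of $\Psi$ in $\lambda$ at $\lambda=\lambda'$ is
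\[
dl^2=\sum_\alpha w_\alpha\int d\epsilon\,\rho\,f_\alpha(1-f_\alpha)\,(dx_\alpha-\epsilon\,d\beta_\alpha)^2 .
\]
Eqn (\ref{Gexact}) gives $|G(t)|<\ell$ for small $t>0$, so $\rho$ is not concentrated at one energy. Hence $dl^2$ is positive definite for every $H$. For one-body $H$, it is the Schl\"ogl metric of \cite{GBB}.

\section{Discussion}

We have determined the range of validity of the Legendre structure of \cite{GBB} in two general classes of systems. Among non-interacting conductors, it is fixed by a factorization condition on the transmissions and the partial densities of states. Among wide-band dots, it is equivalent to the absence of interactions. For interacting dots at uniform temperature, it survives with a uniform and optimal second order error, whose leading part is the two-form (\ref{Omega}).

The holonomy involves only the steady charge and particle currents as functions of the chemical potentials. It therefore provides a static test for interactions, which no one-body level structure can imitate within the model. Its presence also means that optimal transformations of an interacting dot cannot be defined through increments of a Massieu function. They require a dissipation functional, such as those of \cite{Mandal,Lacerda}.

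\smallskip

Two questions remain open. First, the interacting results assume that all modes have the same energy independent width in a given reservoir, and we have not classified general hybridization matrices. Second, we exclude a potential globally for every interacting dot, but locally only at high temperature or for weak $H$. A potential confined to a low temperature region of a strongly interacting dot is not ruled out here. Analyticity of the currents on $Q$, combined with our proof of theorem \ref{rigid}, would rule it out.

\end{document}
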